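\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ra}{\stackrel{r}{\to}}
\newcommand{\K}{\mathcal{K}}

\title[Blowup Ramsey numbers depend on the ground graph]{A short proof that blowup Ramsey numbers depend on the ground graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox, Luo and Wigderson conjectured that, for some $H$, $r$ and $t$, the blowup Ramsey number $B(G \ra H;t)$ is unbounded as $G$ varies. Gir\~ao and Hancock proved this for $t=2$ and every $3$-chromatically connected $H$, using the sparse Ramsey theorem of Ne\v set\v ril and R\"odl. We give a short proof which assumes only Ramsey's theorem. It applies to the triangle and to all $3$-connected graphs, and it shows that $B(G \ra H;2)$ can be as large as a constant multiple of the order of $G$.
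\end{abstract}

\maketitle

\section{Blowup Ramsey numbers}

The notation $G \ra H$ means that, however the edges of $G$ are coloured with $r$ colours, some copy of $H$ is monochromatic. The \emph{blowup} $G[n]$ has $n$ \emph{clones} of each vertex of $G$, two clones being adjacent exactly when the original vertices are. A copy of $H[t]$ in $G[n]$ is \emph{canonical} if it arises from a copy of $H$ in $G$ by choosing $t$ clones of each vertex. When $G \ra H$, the \emph{blowup Ramsey number} $B(G \ra H;t)$ is the least $n$ for which each $r$-colouring of $E(G[n])$ has a monochromatic canonical $H[t]$.

Souza~\cite{Souza}, who defined these numbers, bounded them by $c^t$ with $c=c(G,H,r)$, and conjectured that $c$ need not depend on $G$. Fox, Luo and Wigderson~\cite{FLW} obtained a bound $ab^t$ in which only $a$ depends on $G$. They predicted that this last dependence cannot be removed, even for $H=K_3$ and $r=t=2$.

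Gir\~ao and Hancock showed that the prediction is correct. Call a graph \emph{$3$-chromatically connected} if it has at least three vertices and stays connected whenever a set of vertices inducing a bipartite graph is deleted. The triangle is an example.

\begin{theorem}[Gir\~ao--Hancock {\cite[Theorems 1.4 and 1.5]{GH}}]\label{thm:GH}
If $H$ is $3$-chromatically connected and $r,s\geq 2$, then some graph $G$ satisfies $G \ra H$ and $B(G \ra H;2)>s$.
\end{theorem}

Their proof starts from the sparse Ramsey theorem of Ne\v set\v ril and R\"odl (see~\cite[Theorem 1.7]{GH}), which supplies a Ramsey graph whose copies of $H$ form a hypergraph of large girth. It then runs an iterated recolouring, first in that graph and then in its blowup. The proof below needs neither ingredient, and the only result it quotes without proof is Ramsey's theorem. It also gives somewhat more.

\begin{theorem}\label{thm:main}
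Let $H$ be $3$-connected or a triangle, and let $r\geq2$. There is a constant $C=C(H,r)$ such that, for every $s\geq 2$, some graph $G$ with at most $Cs$ vertices satisfies $G \ra H$ and $B(G \ra H;2)>s$.
\end{theorem}

A set of at most two vertices always induces a bipartite graph, so Theorem~\ref{thm:main} contains Theorem~\ref{thm:GH}. It also covers graphs such as $K_{3,3}$, which are not $3$-chromatically connected.

Our tool is the \emph{signal sender} of Burr, Erd\H os and Lov\'asz~\cite{BEL}. Senders for $3$-connected graphs are due to Burr, Ne\v set\v ril and R\"odl~\cite{BNR} for two colours, and to R\"odl and Siggers~\cite{RS} in general. We need only one simple kind, which we construct in Lemma~\ref{lem:sender}. We claim no novelty for its existence, or for the use of hypergraphs of large girth in building such gadgets. Placing several copies of $H$ on an edge to control its colour is also standard; see, for instance,~\cite{CLR}. From~\cite{GH} we keep the idea of letting the clones of one vertex see different colourings. What is new is that a chain of copies of $H$, held in place by senders, allows these colourings to be written down directly.

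\subsection{Proof of Theorem~\ref{thm:main}} \hfill\\
Fix $H$, $r$ and $s$, and put $h=|V(H)|\geq 3$. A \emph{colouring} of a graph is an $r$-colouring of its edges, and it is \emph{good} if no copy of $H$ is monochromatic. The hypothesis on $H$ says that
\begin{equation}\label{eq:conn}
\text{$H$ stays connected when at most two vertices are deleted.}
\end{equation}
In particular, $H$ has minimum degree at least $2$.

Here is the plan. In stage 1 we find a gadget which forces two adjacent edges to receive different colours. In stage 2 we chain together copies $Q_1,\dots,Q_s$ of $H$ around a vertex $z$, and add gadgets to obtain a graph $G$ with no good colouring. In stage 3 we show that, by changing only edges at $z$, any one $Q_k$ can be made the sole monochromatic copy. The $k$-th clone of $z$ then uses the $k$-th of these colourings.

We build graphs by two operations, neither of which creates a new copy of $H$. The first is \emph{gluing} two graphs at a single vertex; by~\eqref{eq:conn}, each copy of $H$ in the union lies in one of the two. For the second, let $x,y$ be distinct neighbours of a vertex $v$ in a graph $F$. Say that $x$ and $y$ are \emph{far apart at $v$} if $F-v$ has no $x$--$y$ path with at most $h$ edges. To \emph{fold} such a pair is to identify $x$ with $y$. This merges the edges $vx$ and $vy$, and no others.

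\begin{lemma}\label{lem:fold}
After a fold, every copy of $H$ is the image of a copy of $H$ in $F$.
\end{lemma}

\begin{proof}
Suppose that a copy $Q$ is not such an image. Then $Q$ contains the merged vertex $m$, and $m$ can be replaced by neither $x$ nor $y$. So $m$ has neighbours $a,b\neq v$ in $Q$ with $xa,yb\in E(F)$. By~\eqref{eq:conn}, there is an $a$--$b$ path in $Q-\{v,m\}$. Adding $xa$ and $yb$ gives an $x$--$y$ path in $F-v$ with at most $h$ edges, a contradiction.
\end{proof}

We also use a classical fact about vertex colourings, whose usual proof we recall. A \emph{cycle of length $\ell$} in a hypergraph is a cycle of length $2\ell$ in its vertex--edge incidence graph.

\begin{lemma}[Erd\H os--Hajnal~\cite{EH}]\label{lem:EH}
For every $d\geq 2$ there is a $d$-uniform hypergraph $\K$ with no cycle of length at most $h$, in which every $r$-colouring of the vertices makes some edge monochromatic.
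\end{lemma}

\begin{proof}
For large $n$, choose each $d$-subset of $[n]$ independently with probability $p=n^{1-d+1/(2h)}$. The expected number of cycles of length $\ell\leq h$ is at most $n^\ell(n^{d-2}p)^\ell\leq\sqrt n$. The probability that some $\lceil n/(2r)\rceil$ vertices span no edge is at most $2^n e^{-\Omega(pn^d)}=o(1)$. Take an outcome with no such set and with at most $n/2$ cycles of length at most $h$, and delete a vertex from each of these cycles.
\end{proof}

\medskip
{\bf Stage 1: the sender.}

\begin{lemma}\label{lem:sender}
There is a graph $S$ with edges $vx$ and $vy$, where $x$ and $y$ are far apart at $v$, such that $S$ has a good colouring and every good colouring gives $vx$ and $vy$ different colours.
\end{lemma}

\begin{proof}
By Ramsey's theorem, a large clique has no good colouring. Deleting its edges one at a time, we find a graph $J$ and a non-edge $uv$ such that $J$ has a good colouring but $J+uv$ does not. In a good colouring of $J$, every colour appears at $v$: otherwise we could give $uv$ a missing colour, and, as $H$ has minimum degree at least $2$, the colouring would remain good. In particular, the degree $d$ of $v$ in $J$ is at least $2$.

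Let $\K$ be given by Lemma~\ref{lem:EH}. Take a copy $J_A$ of $J$ for each edge $A$ of $\K$, and glue all these copies at $v$. The resulting graph has a good colouring. Label the $d$ neighbours of $v$ in $J_A$ bijectively by the elements of $A$. Now identify vertices with equal labels, one pair at a time, until no label is repeated. A colouring of the final graph colours each label by the colour of its edge to $v$. Some edge $A$ of $\K$ is then monochromatic, so only one colour appears at $v$ in $J_A$. Hence the final graph has no good colouring.

Let $S$ be the last graph in this process which has a good colouring, and let $x,y$ be the next pair to be identified. Suppose that $S-v$ has an $x$--$y$ path with at most $h$ edges. Cut the path wherever it passes from one copy $J_A$ to another. The ends of a piece lying in $J_A$ carry two different labels from $A$, consecutive pieces lie in different copies, and $x$ and $y$ have the same label. So these labels and edges $A$ form a closed walk of length at most $2h$ in the incidence graph of $\K$ which never immediately retraces a step. Such a walk contains a cycle, contrary to the choice of $\K$.

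Thus $x$ and $y$ are far apart at $v$. If a good colouring of $S$ gave $vx$ and $vy$ the same colour, then by Lemma~\ref{lem:fold} it would induce a good colouring of the next graph, and there is none.
\end{proof}

\medskip
{\bf Stage 2: the graph $G$.}

Start with a copy $Q_1$ of $H$ and a vertex $z$ of $Q_1$. For $i=1,\dots,s-1$, choose an edge $e_i$ of $Q_i$ at $z$, with $e_i\neq e_{i-1}$ if $i>1$. Add $r-1$ copies of $H$ which contain $e_i$ and otherwise use new vertices, and name one of them $Q_{i+1}$. We call all these copies of $H$ \emph{pages}, and we call $e_1,\dots,e_{s-1}$ \emph{hinges}. There are $(r-1)(s-1)+1$ pages. Each hinge lies in exactly $r$ pages, and every other edge lies in exactly one.

Assign a colour $\varphi(Q)$ to each page $Q$ as follows. The pages $Q_1,\dots,Q_s$ receive colours $1$ and $2$ alternately, and the other $r-2$ pages on each hinge receive the colours $3,\dots,r$. Every edge other than a hinge inherits the colour of its page. At each vertex $u\neq z$ of the pages, add $r$ pendant edges, and let $\varphi$ give them one colour each. Call the edges coloured so far \emph{fixed}.

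Finally, for each vertex $u\neq z$ of the pages, and each pair of fixed edges $up,uq$ with $\varphi(up)\neq\varphi(uq)$, add a new copy of $S$, identifying $v,x,y$ with $u,p,q$. Extend $\varphi$ to a good colouring of this copy, which is possible by Lemma~\ref{lem:sender} after permuting colours. Let $G$ be the resulting graph. Now $\varphi$ colours all of $G$ except the hinges. A vertex $u\neq z$ meets at most $rh$ fixed edges, so $G$ has $O_{H,r}(s)$ vertices.

A pendant edge is added by a gluing, and a page by a gluing at $z$ and one fold. A copy of $S$ is added by gluing $v$ to $u$, folding $x$ with $p$, and then folding $y$ with $q$. The last fold is allowed because any $y$--$q$ path avoiding $u$ must begin with a $y$--$x$ path in $S-v$. Hence, by Lemma~\ref{lem:fold},
\begin{equation}\label{eq:copies}
\text{every copy of $H$ in $G$ is a page or lies in one of the copies of $S$.}
\end{equation}

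\begin{claim}\label{claim:ramsey}
$G \ra H$.
\end{claim}

\begin{proof}
Suppose that $c$ is a good colouring of $G$, and let $u\neq z$ be a vertex of a page. The fixed edges at $u$ fall into $r$ non-empty classes according to $\varphi$. By Lemma~\ref{lem:sender}, $c$ uses disjoint sets of colours on different classes. As there are only $r$ colours, $c$ is constant on each class.

For each page $Q$, the graph $Q-z$ is connected, consists of fixed edges, and meets every edge of $Q$. Therefore all fixed edges of $Q$ have a common colour $c(Q)$. The $r$ pages on a hinge $zu$ each have a fixed edge at $u$, and these edges lie in different classes, so the $r$ values $c(Q)$ are distinct. Each of the $s-1$ hinges thus differs in colour from exactly $r-1$ of its pages. Since there are $(r-1)(s-1)+1$ pages, some page agrees with all of its hinges. This page is monochromatic, a contradiction.
\end{proof}

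\medskip
{\bf Stage 3: colouring $G[s]$.}

For $k\in[s]$, extend $\varphi$ to a colouring $c_k$ of $G$ by setting
\[
c_k(e_i)=\begin{cases}\varphi(Q_{i+1}) & \text{if } i<k,\\ \varphi(Q_i) & \text{if } i\geq k.\end{cases}
\]
See Figure~\ref{fig:fan} for an example.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\coordinate (z) at (0,2.3);
\foreach \i in {0,...,5} {\coordinate (w\i) at ({1.8*\i-4.5},0);}
\draw[very thick,red] (z)--(w0)--(w1) (w2)--(w3) (w4)--(w5)--(z);
\draw[very thick,blue] (w1)--(w2) (w3)--(w4);
\draw[very thick,dashed,blue] (z)--(w1) (z)--(w4);
\draw[very thick,dashed,red] (z)--(w2) (z)--(w3);
\foreach \i in {0,...,5} {\fill (w\i) circle (2.2pt);}
\fill (z) circle (2.2pt);
\node[above] at (z) {$z$};
\foreach \i in {1,...,5} {\node at ({1.8*\i-5.4},-0.35) {$Q_{\i}$};}
\end{tikzpicture}
\caption{The pages under $c_3$ when $H=K_3$, $r=2$ and $s=5$. The hinges are dashed, and only $Q_3$ is monochromatic.}
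\label{fig:fan}
\end{figure}

\begin{claim}\label{claim:one}
No copy of $H$ other than $Q_k$ is monochromatic in $c_k$.
\end{claim}

\begin{proof}
The copies of $S$ contain no hinge, and $\varphi$ is good on them. So by~\eqref{eq:copies} it is enough to find, in each page other than $Q_k$, a hinge whose colour differs from that of the fixed edges. In $Q_j$ take $e_j$ if $j<k$, and $e_{j-1}$ if $j>k$. Every remaining page has colour at least $3$, whereas its hinge has colour $1$ or $2$.
\end{proof}

Let $z_1,\dots,z_s$ be the clones of $z$ in $G[s]$. Colour each edge at $z_k$ as $c_k$ colours the corresponding edge of $G$, and colour all other edges according to $\varphi$. Suppose that there is a monochromatic canonical $H[2]$, arising from a copy $Q$ of $H$ in $G$. Then $Q$ is monochromatic in $c_k$ for two different values of $k$: for those given by the two chosen clones of $z$ if $z\in V(Q)$, and for all $k$ otherwise. This contradicts Claim~\ref{claim:one}. Hence $B(G \ra H;2)>s$, and Theorem~\ref{thm:main} is proved. \qed

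\section{Concluding remarks}

When $H$ is complete, the colouring above has no monochromatic $H[2]$ at all, canonical or not. Indeed, by Claim~\ref{claim:one}, every monochromatic $H$ in $G[s]$ lies over some $Q_k$ and contains $z_k$. So one class of a monochromatic $H[2]$ would consist of two clones $z_k$ and $z_l$. Choosing a vertex from each other class would then give $Q_k=Q_l$.

Gir\~ao and Hancock conjecture that the dependence on $G$ is needed for every $H$ which is not a forest, and they single out the cycles $C_\ell$ with $\ell\geq 4$. Stages 2 and 3 settle this case too, if we replace Lemma~\ref{lem:sender} by a result of Siggers~\cite[Lemma 2.2]{Siggers} (see also~\cite[Section 2.1]{BBCGLL}). It states that, for $H=C_\ell$ and any $r\geq2$, some graph $S$ of girth $\ell$ has a good colouring, and has two edges at distance more than $\ell$ which differ in colour in every good colouring. We identify these two edges with $up$ and $uq$, and only~\eqref{eq:copies} has to be checked again. A cycle in the union of the pages which runs through $m$ of the paths $Q-z$ has length $2+m(\ell-2)$, so the only $\ell$-cycles there are the pages. An $\ell$-cycle which enters the interior of a new copy of $S$ must enter and leave at the same distinguished edge, and the girth condition then keeps it inside that copy. Thus Theorem~\ref{thm:main} holds for all cycles. The general conjecture is not resolved here.

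Theorem~\ref{thm:main} gives a linear lower bound for the following quantity, and we do not know whether this is the truth.

\begin{problem}
How fast does the maximum of $B(G \stackrel{2}{\to} K_3;2)$, over all $n$-vertex graphs $G$ with $G \stackrel{2}{\to} K_3$, grow with $n$?
\end{problem}

\end{document}
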